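\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Two Spectra of a Jacobi Matrix in the Limit-Circle Case:\\
A Short Proof and a Correction%
\footnotetext{Mathematics Subject Classification: 47B36, 44A60, 41A10.}%
\footnotetext{Keywords: Jacobi matrices; Two-spectra inverse problem;
Limit circle case; Density of polynomials.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silva and Weder showed that two spectra determine a Jacobi matrix in the
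limit circle case, and stated six conditions as necessary and sufficient
for two sequences to be such spectra. We give short proofs of the
uniqueness and of the necessity. The sufficiency is false as stated, and
we exhibit an explicit counterexample. After one condition is
strengthened the characterization becomes true, and we prove it by an
elementary argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Given numbers $q_n\in\R$ and $b_n>0$, let $J$ be the closure in
$l_2(\mathbb N)$ of the operator which acts on finitely supported
sequences through the matrix
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
q_1&b_1&0&\cdots\\
b_1&q_2&b_2&\\
0&b_2&q_3&\ddots\\
\vdots&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
One speaks of the limit circle case when $J\ne J^*$. Then the
self-adjoint extensions of $J$ in $l_2(\mathbb N)$ form a family
$J(\tau)$, $\tau\in\R\cup\{\infty\}$, of operators with discrete spectra.

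Silva and Weder \cite{SW} state two theorems on this family. According to
the first, the spectra of $J(\tau_1)$ and $J(\tau_2)$, $\tau_1\ne\tau_2$,
determine $J$, $\tau_1$ and $\tau_2$. For finite parameters this had been
announced by Gasymov and Guseinov \cite{GG}. The second theorem says that
two sequences are spectra of this kind if and only if they satisfy six
conditions, which are recalled in Section~\ref{sec:conditions}.

\emph{The second theorem cannot be proved at its stated strength, because
its sufficiency part is false.} We show in Theorem~\ref{thm:example} that
the sets
\begin{equation}
\label{eq:example}
\Lambda_1=\{k^2\}_{k\ge1}\cup\{-16^j\}_{j\ge0},\qquad
\Lambda_2=\{(k-\tfrac12)^2\}_{k\ge1}\cup\{-4\cdot16^j\}_{j\ge0}
\end{equation}
satisfy all six conditions and are not two spectra of any Jacobi operator
in the limit circle case. The rest of the two theorems is proved here in
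full. Theorem~\ref{thm:unique} is the uniqueness theorem.
Theorem~\ref{thm:main} contains the necessity of the six conditions and a
correct characterization, in which the fifth condition is imposed on
subsequences too and the sixth is no longer needed.

The error is inherited. Step II of the proof of \cite[Thm.\,2]{SW} rests
on Hamburger's description of the canonical solutions of a moment
problem, quoted from the Addenda to \cite[Chap.\,4]{Akh}. Berg and
Pedersen noticed a gap in Hamburger's argument, Koosis \cite{Koo}
disproved the statement, and Borichev and Sodin \cite{BS} found the right
one. This history, and a further counterexample, can be found in
\cite{ABB}. Those examples concern a single measure, whereas the
conditions of \cite{SW} tie two measures together. We know of no earlier
record that the two-spectra statement fails.

Our proof is short for two reasons. First, the data define two different
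measures with the same moments. This alone yields a Jacobi matrix in the
limit circle case, so the construction of a symmetric operator in
\cite{SW}, the computation of its deficiency indices and the
identification of $\tau_2$ can all be omitted. Second, the only question
left, the density of polynomials, is settled by one maximization argument
(Proposition~\ref{prop:density}). That proposition is not new: it is the
$L_2$ criterion of Borichev and Sodin \cite{BS} for the supports that
occur here. The idea of taking an extremal annihilating measure is due to
de Branges \cite{dB}; see also \cite{Pol}, where it is used to produce
Cauchy transforms without zeros. We apply the idea directly to
sequences, so that no theorem on weighted approximation has to be quoted.

Section~\ref{sec:prelim} lists the textbook facts that we use.
Section~\ref{sec:unique} deals with uniqueness,
Section~\ref{sec:conditions} with the characterization, and
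Section~\ref{sec:example} with the counterexample.

\section{Preliminaries}
\label{sec:prelim}
Let $P(z)=\{P_n(z)\}_{n\ge0}$ and $Q(z)=\{Q_n(z)\}_{n\ge0}$ be the
polynomials of the first and second kind of (\ref{eq:matrix}), with
$P_0=1$, $Q_0=0$, $Q_1=1/b_1$. In the limit circle case both sequences
are square summable for every $z$, and we put
\[
D(z)=z\sum_nP_n(0)P_n(z),\qquad B(z)=-1+z\sum_nQ_n(0)P_n(z),
\]
\[
K(z,\zeta)=\sum_nP_n(z)P_n(\zeta).
\]
As in \cite{SW}, $J(\tau)$ is the restriction of $J^*$ to the vectors
whose Wronskian with $P(0)+\tau Q(0)$ (with $Q(0)$ if $\tau=\infty$)
vanishes at infinity. Its spectral measure with respect to the first
basis vector $e_1$ is denoted by $\rho_\tau$. An entire function is of
\emph{zero type} if it is $O(e^{\epsilon\abs z})$ for every $\epsilon>0$.

The following facts are classical; see \cite[Chaps.\,1, 2 and
Sec.\,4.1]{Akh} and \cite[Secs.\,1--4]{Sim}. None of them depends on the
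Addenda mentioned above.
\begin{itemize}
\item[(J1)] The orthonormal polynomials of a probability measure on $\R$
with infinite support and finite moments are the polynomials $P_n$ of
exactly one Jacobi matrix. The matrix and the moments determine each
other. The limit circle case occurs if and only if more than one measure
has these moments.
\item[(J2)] In the limit circle case, the $\rho_\tau$ are precisely the
measures $\rho$ with these moments for which the polynomials are dense in
$L_2(\rho)$.
\item[(J3)] In the limit circle case, $B$ and $D$ are real entire
functions of zero type, and
\begin{equation}
\label{eq:CD}
(z-\zeta)K(z,\zeta)=B(z)D(\zeta)-D(z)B(\zeta).
\end{equation}
The spectrum $\sigma(J(\tau))$ is the zero set of $D+\tau B$ (of $B$ if
$\tau=\infty$), and it is infinite. Each of its points $\lambda$ is a
simple eigenvalue with eigenvector $P(\lambda)$, so that
$\rho_\tau(\{\lambda\})=1/K(\lambda,\lambda)$.
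\end{itemize}

Let $S\subset\R$ be an infinite set without finite accumulation points,
and let $n_S(r)$ be the number of its points in $(-r,r)$. We call $S$
\emph{admissible} if $n_S(r)=o(r)$ and the limit
\begin{equation}
\label{eq:product}
R_S(z)=z^\delta\lim_{r\to\infty}\prod_{s\in S,\ 0<\abs s\le r}
\Bigl(1-\frac zs\Bigr)
\end{equation}
exists uniformly on compact sets. Here $\delta=1$ if $0\in S$, and
$\delta=0$ otherwise. We need two facts from \cite[Chap.\,1]{Lev}.
\begin{itemize}
\item[(E1)] (Hadamard and Lindel\"of, Thms.\,13 and 15.) The set $S$ is
admissible if and only if it is the zero set of a function of zero type
with simple zeros. Such functions are exactly the non-zero constant
multiples of $R_S$.
\item[(E2)] (Secs.\,9 and 14.) A quotient of two functions of zero type
is of zero type if it is entire. A function of zero type which is bounded
on a line is constant.
\end{itemize}

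\noindent\textbf{Notation.} For disjoint admissible sets $\Lambda_1$ and
$\Lambda_2$ we write
\[
F=R_{\Lambda_1},\qquad G=R_{\Lambda_2},\qquad H=FG.
\]
In this context $\lambda$ runs through $\Lambda_1$ and $\mu$ through
$\Lambda_2$. Thus $H'(\lambda)=F'(\lambda)G(\lambda)$ and
$H'(\mu)=F(\mu)G'(\mu)$. As in \cite{SW}, sums are unordered, so
convergence means absolute convergence. We write $u\asymp v$ if $u/v$
stays between two positive constants.

\section{Recovering the matrix from two spectra}
\label{sec:unique}
The reconstruction formula below is that of \cite{SW}. Deriving it from
(\ref{eq:CD}) lets us treat all values of the parameters at once.

\begin{theorem}
\label{thm:unique}
Let $J$ be in the limit circle case and let $\tau_1\ne\tau_2$ belong to
$\R\cup\{\infty\}$. The sets $\Lambda_j=\sigma(J(\tau_j))$, $j=1,2$, are
disjoint and admissible, and
\begin{equation}
\label{eq:measures}
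\rho_{\tau_1}=\sum_\lambda\frac{\delta_\lambda}{cH'(\lambda)},\qquad
\rho_{\tau_2}=-\sum_\mu\frac{\delta_\mu}{cH'(\mu)},\qquad
c=\sum_\lambda\frac1{H'(\lambda)}.
\end{equation}
The two sets determine $J$, $\tau_1$ and $\tau_2$.
\end{theorem}
\begin{proof}
By (\ref{eq:CD}), $B'(x)D(x)-D'(x)B(x)=K(x,x)\ge1$ for real $x$. Hence
the zeros of the functions in (J3) that describe the two spectra are
simple, and none is common to both. By (E1), $\Lambda_1$ and $\Lambda_2$
are admissible, and $F$, $G$ are linearly independent real combinations
of $B$, $D$. The right side of (\ref{eq:CD}) is a determinant, so for
some real $c\ne0$
\begin{equation}
\label{eq:kernel}
(z-\zeta)K(z,\zeta)=c\,[F(z)G(\zeta)-G(z)F(\zeta)].
\end{equation}
Therefore $K(\lambda,\lambda)=cH'(\lambda)$ and $K(\mu,\mu)=-cH'(\mu)$.
Since $\rho_{\tau_1}(\R)=1$, this gives (\ref{eq:measures}).

The two sets thus determine $\rho_{\tau_1}$, hence $J$ by (J1), hence $B$
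and $D$. Finally, $\tau_j=-D(x)/B(x)$ for any $x\in\Lambda_j$, the
quotient being $\infty$ when $B(x)=0$.
\end{proof}

\section{Characterization of the spectral data}
\label{sec:conditions}
For a summable function $\nu$ on an admissible set $S$, let
\[
C_\nu(z)=\sum_{s:\ \nu(s)\ne0}\frac{\nu(s)}{z-s}.
\]
We begin with two classical lemmas. They take the place of
\cite[Lem.\,1]{SW}.

\begin{lemma}
\label{lem:type}
The function $R_SC_\nu$ is entire and of zero type.
\end{lemma}
\begin{proof}
For every $s\in S$ we have
\[
\abs{\frac{R_S(z)}{z-s}}\le\max_{\abs\zeta\le\abs z+2}\abs{R_S(\zeta)}.
\]
This is obvious if $\abs{z-s}\ge1$. Otherwise it follows from the maximum
principle in the unit disc centered at $s$. Multiply by $\abs{\nu(s)}$
and sum.
\end{proof}

\begin{lemma}
\label{lem:residues}
If $S$ is admissible and $\sum_{s\in S}\abs{s^m/R_S'(s)}<\infty$ for some
integer $m\ge0$, then $\sum_{s\in S}s^m/R_S'(s)=0$.
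\end{lemma}
\begin{proof}
Put $\nu(s)=s^m/R_S'(s)$. The poles of $g(z)=z^m/R_S(z)-C_\nu(z)$ cancel,
so $g$ is entire. It is of zero type by Lemma~\ref{lem:type} and (E2).
The function
\[
\abs{R_S(\I y)}=\abs y^\delta\prod_{s\ne0}(1+y^2/s^2)^{1/2}
\]
grows faster than any power of $\abs y$. Hence $g(\I y)\to0$ as
$y\to\pm\infty$, and $g\equiv0$ by (E2). By dominated convergence,
\[
\sum_s\nu(s)=\lim_{y\to\infty}\I y\,C_\nu(\I y)
=\lim_{y\to\infty}\frac{(\I y)^{m+1}}{R_S(\I y)}=0.\qedhere
\]
\end{proof}

\begin{proposition}[cf.\ \cite{BS}]
\label{prop:density}
Let $\Lambda$ be admissible, and let
$\rho=\sum_{x\in\Lambda}w(x)\delta_x$, with all $w(x)>0$, have finite
moments. The polynomials are dense in $L_2(\rho)$ if and only if
\begin{equation}
\label{eq:criterion}
\sum_{s\in S}\frac1{w(s)R_S'(s)^2}=\infty
\qquad\text{for every admissible }S\subset\Lambda.
\end{equation}
\end{proposition}
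\begin{proof}
For a real function $\nu$ on $\Lambda$ set
\[
\norm\nu_1=\sum\frac{\abs\nu}{\sqrt w},\qquad
\norm\nu_2=\Bigl(\sum\frac{\nu^2}{w}\Bigr)^{1/2}\le\norm\nu_1.
\]
If $\norm\nu_2<\infty$, then all the series $\sum x^m\nu(x)$, $m\ge0$,
converge by the Cauchy--Schwarz inequality. Let $\mathcal N$ be the space
of such $\nu$ for which all these sums vanish. The functions $\nu/w$,
$\nu\in\mathcal N$, are the real elements of $L_2(\rho)$ orthogonal to
the polynomials. So density means that $\mathcal N=\{0\}$. Note that a
non-zero $\nu\in\mathcal N$ has infinite support.

Suppose that the series in (\ref{eq:criterion}) converges for some $S$.
Then $1/R_S'$, extended by zero from $S$ to $\Lambda$, lies in
$\mathcal N$ by Lemma~\ref{lem:residues}, and density fails. For the
converse, assume that $\mathcal N\ne\{0\}$.

\smallskip
I. \emph{Dividing out a zero.} Let $0\ne\nu\in\mathcal N$ have support
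$S$, and suppose that $C_\nu(z_0)=0$ for some
$z_0\in\mathbb C\setminus S$. For any real polynomial $p$,
\[
\sum_{s\in S}\frac{p(s)\nu(s)}{s-z_0}
=\sum_{s\in S}\frac{p(s)-p(z_0)}{s-z_0}\,\nu(s)-p(z_0)C_\nu(z_0)=0.
\]
Let $h(s)=\operatorname{Re}\,(s-z_0)^{-1}$ on $S$, and $h=0$ off $S$.
Since $n_\Lambda(r)=o(r)$, the function $h$ is square summable. Taking
real parts above and using the Cauchy--Schwarz inequality, we get
\[
h\nu\in\mathcal N,\qquad\norm{h\nu}_1<\infty.
\]
On $S$ the function $h$ takes each value at most twice, so
$(h-t)\nu\ne0$ for every real $t$.

\smallskip
II. \emph{Some non-zero $\nu\in\mathcal N$ has a transform $C_\nu$
without zeros.} Suppose not. By step I, the set
$\mathcal B=\{\nu\in\mathcal N:\norm\nu_1\le1\}$ then contains a non-zero
element. Every $\nu\in\mathcal B$ satisfies $\abs\nu\le\sqrt w$, and
\[
\Bigl(\sum\abs x^m\sqrt{w(x)}\Bigr)^2
\le\sum x^{2m}(1+x^2)w(x)\cdot\sum\frac1{1+x^2}<\infty.
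\]
By Fatou's lemma and dominated convergence, $\mathcal B$ is therefore
compact under pointwise convergence, and $\nu\mapsto\sum\nu^2$ is
continuous on it. Let $\nu\ne0$ be a point of maximum. By assumption
$C_\nu$ has a zero; take $h$ from step I. Choose $t\in\R$ and
$\epsilon>0$ so that
\[
\sum(h-t)\frac{\abs\nu}{\sqrt w}=0,\qquad\epsilon\sup\abs{h-t}<1.
\]
Then $\nu_\pm=(1\pm\epsilon(h-t))\nu$ belong to $\mathcal N$, and
$\norm{\nu_\pm}_1=\norm\nu_1$. Thus $\nu_\pm\in\mathcal B$, while
\[
\tfrac12\sum(\nu_+^2+\nu_-^2)=\sum\nu^2+\epsilon^2\sum(h-t)^2\nu^2
>\sum\nu^2.
\]
This contradicts maximality.

\smallskip
III. \emph{Conclusion.} Take $\nu$ as in the claim of step II, with
support $S$. The function $f=1/C_\nu$ is entire, its zeros are simple and
form the set $S$, and $f'(s)=1/\nu(s)$. Since
$f=R_\Lambda/(R_\Lambda C_\nu)$, it is of zero type by
Lemma~\ref{lem:type} and (E2). By (E1), $S$ is admissible and $R_S$ is a
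constant multiple of $f$. So the series in (\ref{eq:criterion}) is a
constant multiple of $\norm\nu_2^2<\infty$.
\end{proof}

Now let $\Lambda_1$ and $\Lambda_2$ be disjoint infinite subsets of $\R$
without finite accumulation points. The conditions of
\cite[Thm.\,2]{SW} read as follows.
\begin{enumerate}
\item $n_{\Lambda_j}(r)=o(r)$ for $j=1,2$.
\item For $S=\Lambda_1$ and $S=\Lambda_2$, the limit (\ref{eq:product})
exists uniformly on compact sets.
\item $H'$ has constant sign on $\Lambda_1$ and constant sign on
$\Lambda_2$.
\item For $m=0,1,2,\dots$ the following series converge, and
\[
\sum_\lambda\frac{\lambda^m}{H'(\lambda)}=-\sum_\mu\frac{\mu^m}{H'(\mu)}.
\]
\item $\displaystyle\sum_\lambda\abs{\frac{G(\lambda)}{F'(\lambda)}}
=\sum_\mu\abs{\frac{F(\mu)}{G'(\mu)}}=\infty$.
\item $\displaystyle\sum_\lambda\frac1{1+\lambda^2}
\abs{\frac{G(\lambda)}{F'(\lambda)}}<\infty$ \ and \
$\displaystyle\sum_\mu\frac1{1+\mu^2}\abs{\frac{F(\mu)}{G'(\mu)}}<\infty$.
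\end{enumerate}
In \cite{SW}, condition 1 asks for a convergence exponent at most one
and, if $\sum_{s\ne0}1/\abs s=\infty$, for $n(r)=o(r)$. This is the same
requirement: $n(r)=o(r)$ bounds the exponent by one, and it holds
automatically when that series converges. The absolute values in 5 and 6
make no difference, in view of 3. We add one condition.
\begin{enumerate}
\item[$5^*$.] For every admissible set $S$ contained in $\Lambda_1$ or in
$\Lambda_2$,
\[
\sum_{s\in S}\frac{\abs{H'(s)}}{R_S'(s)^2}=\infty.
\]
\end{enumerate}
The two cases $S=\Lambda_1$ and $S=\Lambda_2$ are exactly condition 5.

\begin{theorem}
\label{thm:main}
Let $\Lambda_1$ and $\Lambda_2$ be as above. The following are equivalent.
\begin{itemize}
\item[(a)] There are a Jacobi operator $J\ne J^*$ and $\tau_1\ne\tau_2$
in $\R\cup\{\infty\}$ with $\Lambda_j=\sigma(J(\tau_j))$, $j=1,2$.
\item[(b)] Conditions $1$--$6$ and $5^*$ hold.
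\item[(c)] Conditions $1$--$4$ and $5^*$ hold.
\end{itemize}
In that case $J$, $\tau_1$, $\tau_2$ are unique, and $\tau_1\ne0$ if
$0\notin\Lambda_1$.
\end{theorem}
\begin{proof}
Assume (a). Theorem~\ref{thm:unique} gives conditions 1 and 2. By (J2),
the measures (\ref{eq:measures}) are positive, have the same finite
moments, and have the polynomials dense in their $L_2$ spaces. These
three properties give, in turn, 3, 4 and, by
Proposition~\ref{prop:density}, $5^*$. In particular 5 holds. Next apply
Bessel's inequality to $P(\I)$ and the orthogonal eigenvectors
$P(\lambda)$. By (\ref{eq:kernel}),
\[
\norm{P(\I)}^2\ge\sum_\lambda\frac{\abs{K(\I,\lambda)}^2}{K(\lambda,\lambda)}
=\abs c\abs{F(\I)}^2\sum_\lambda\frac1{1+\lambda^2}
\abs{\frac{G(\lambda)}{F'(\lambda)}}.
\]
Since $F(\I)\ne0$, this is the first half of 6, and the second half is
symmetric. Thus (a) implies (b), which contains (c).

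Assume (c). Define $c$ and two measures $\rho^{(1)}$, $\rho^{(2)}$ by the
right sides in (\ref{eq:measures}). By 3 and 4, $c\ne0$ and these are
probability measures with the same finite moments. They are different,
since their supports are $\Lambda_1$ and $\Lambda_2$. By (J1), their
common Jacobi operator $J$ is in the limit circle case. By $5^*$ and
Proposition~\ref{prop:density}, the polynomials are dense in both spaces
$L_2(\rho^{(j)})$. Hence, by (J2), $\rho^{(j)}=\rho_{\tau_j}$ for some
$\tau_1\ne\tau_2$. Comparing supports gives (a).

Uniqueness is Theorem~\ref{thm:unique}. The last assertion holds because
$D(0)=0$, that is, $0\in\sigma(J(0))$.
\end{proof}

\begin{remark}
The proof shows what conditions 1--4 give on their own: $\Lambda_1$ and
$\Lambda_2$ are the supports of two solutions of one indeterminate moment
problem. Condition $5^*$ is what makes these solutions the spectral
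measures of extensions within $l_2(\mathbb N)$.
\end{remark}

\begin{remark}
\label{rem:four}
Given 1 and 2, the equalities in condition 4 follow from the convergence
of the series. Indeed, $H=R_{\Lambda_1\cup\Lambda_2}$, and
Lemma~\ref{lem:residues} applies.
\end{remark}

\section{Insufficiency of the six conditions}
\label{sec:example}
For $q>1$ let $f_q(z)=\prod_{n\ge0}(1+z/q^n)$. Then
\[
f_q(tq^n)=f_q(t)\prod_{i=1}^n(1+tq^i).
\]
Fix a real $t\ne0$ such that $-t$ is not an integer power of $q$. This
identity and its derivative at $-1$ give, for $n\ge0$,
\begin{equation}
\label{eq:q}
\abs{f_q(tq^n)}\asymp\abs t^nq^{n(n+1)/2},\qquad
\abs{f_q'(-q^n)}\asymp q^{n(n-1)/2}.
\end{equation}

\begin{theorem}
\label{thm:example}
The disjoint sets (\ref{eq:example}), neither of which contains $0$,
satisfy conditions $1$--$6$. They are not the spectra of two self-adjoint
extensions of a Jacobi operator in the limit circle case.
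\end{theorem}
\begin{proof}
\emph{Conditions 1 and 2} hold because $\sum1/\abs s$ converges over both
sets. With $f=f_{16}$ we have
\[
F(z)=\frac{\sin\pi\sqrt z}{\pi\sqrt z}\,f(z),\quad
G(z)=\cos(\pi\sqrt z)\,f(z/4),\quad
H(z)=\frac{\sin2\pi\sqrt z}{2\pi\sqrt z}\,f_4(z).
\]

\emph{Condition 3.} The zeros of $H$ are simple, so $H'$ alternates in
sign along them. In increasing order they are
$\dots,-16,-4,-1,\frac14,1,\frac94,4,\dots$, and they belong alternately
to $\Lambda_1$ and $\Lambda_2$.

\emph{Condition 4.} At the positive zeros $x=n^2/4$,
\begin{equation}
\label{eq:Hprime}
\abs{H'(x)}=\frac{f_4(x)}{2x}.
\end{equation}
At the negative zeros, the inequality $\sinh u\ge u$ gives
$\abs{H'(-4^n)}\ge\abs{f_4'(-4^n)}\asymp4^{n(n-1)/2}$. So along the zeros
$\abs{H'(x)}$ grows faster than any power of $\abs x$. All the series in
4 therefore converge, and the equalities follow by
Remark~\ref{rem:four}.

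\emph{Conditions 5 and 6.} For $x\ge0$ the function $r(x)=f(x)/f(x/4)$ is
increasing, since each factor $(1+16^{-j}x)/(1+16^{-j}x/4)$ is. Also
$r(x)r(x/4)=1+x$. Consequently
\[
1+x=r(x)r(x/4)\le r(x)^2\le r(4x)r(x)=1+4x.
\]
At $\lambda=k^2$ and $\mu=(k-\frac12)^2$ we obtain
\[
\abs{\frac{G(\lambda)}{F'(\lambda)}}=\frac{2\lambda}{r(\lambda)}\asymp k,
\qquad
\abs{\frac{F(\mu)}{G'(\mu)}}=\frac{2r(\mu)}{\pi^2}\asymp k.
\]
This proves 5. At $\lambda=-16^j$ and $\mu=-4\cdot16^j$, put $u=\pi4^j$
and use (\ref{eq:q}) with $q=16$ and $t=-\frac14$ or $t=-4$:
\begin{align*}
\abs{\frac{G(\lambda)}{F'(\lambda)}}
&=u\coth u\,\abs{\frac{f(-16^j/4)}{f'(-16^j)}}\asymp16^j,\\
\abs{\frac{F(\mu)}{G'(\mu)}}
&=\frac{2\tanh2u}{u}\,\abs{\frac{f(-4\cdot16^j)}{f'(-16^j)}}\asymp16^j.
\end{align*}
Each series in 6 is thus bounded by a multiple of
$\sum_kk^{-3}+\sum_j16^{-j}$.

\emph{Condition $5^*$ fails.} The set $S=\{4^n\}_{n\ge0}$ is admissible
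and contained in $\Lambda_1$, and $R_S(z)=f_4(-z)$. By (\ref{eq:q}) and
(\ref{eq:Hprime}),
\[
\abs{H'(4^n)}\asymp4^{n(n-1)/2}\asymp\abs{R_S'(4^n)}.
\]
The series in $5^*$ is therefore comparable to $\sum_n4^{-n(n-1)/2}$,
which converges. By Theorem~\ref{thm:main}, the two sets are not spectra
of the required kind.
\end{proof}

\begin{remark}
The last step can be checked without Proposition~\ref{prop:density}. Put
$\nu_n=(-4)^n/\prod_{i=1}^n(4^i-1)$. Euler's identity gives
\[
\sum_{n\ge0}\nu_n(4^n)^m=\prod_{i\ge0}(1-4^{m-i})=0,\qquad m=0,1,2,\dots
\]
If the sets (\ref{eq:example}) were two spectra, $\rho_{\tau_1}$ would be
given by (\ref{eq:measures}). The function equal to $\nu_nH'(4^n)$ at the
points $4^n$, and to zero elsewhere, would then be a bounded non-zero
element of $L_2(\rho_{\tau_1})$ orthogonal to every polynomial. This
contradicts (J2).
\end{remark}

\begin{thebibliography}{99}
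\bibitem{ABB} E. Abakumov, A. Baranov and Yu. Belov, Localization of
zeros for Cauchy transforms, arXiv:1312.6706.

\bibitem{Akh} N. I. Akhiezer, \emph{The Classical Moment Problem and Some
Related Questions in Analysis}, Hafner, New York, 1965.

\bibitem{BS} A. Borichev and M. Sodin, The Hamburger moment problem and
weighted polynomial approximation on discrete subsets of the real line,
\emph{J. Anal. Math.} \textbf{76} (1998), 219--264.

\bibitem{dB} L. de Branges, The Bernstein problem, \emph{Proc. Amer.
Math. Soc.} \textbf{10} (1959), 825--832.

\bibitem{GG} M. G. Gasymov and G. Sh. Guseinov, On inverse problems of
spectral analysis for infinite Jacobi matrices in the limit-circle case,
\emph{Dokl. Akad. Nauk SSSR} \textbf{309} (1989), 1293--1296.

\bibitem{Koo} P. Koosis, Mesures orthogonales extr\'emales pour
l'approximation pond\'er\'ee par des polyn\^omes, \emph{C. R. Acad. Sci.
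Paris S\'er. I Math.} \textbf{311} (1990), 503--506.

\bibitem{Lev} B. Ja. Levin, \emph{Distribution of Zeros of Entire
Functions}, revised ed., Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Pol} A. Poltoratski, Spectral gaps for sets and measures,
\emph{Acta Math.} \textbf{208} (2012), 151--209; arXiv:0908.2079.

\bibitem{SW} L. O. Silva and R. Weder, The two-spectra inverse problem
for semi-infinite Jacobi matrices in the limit-circle case,
\emph{Math. Phys. Anal. Geom.} \textbf{11} (2008), 131--154;
arXiv:0707.1732.

\bibitem{Sim} B. Simon, The classical moment problem as a self-adjoint
finite difference operator, \emph{Adv. Math.} \textbf{137} (1998),
82--203.
\end{thebibliography}

\end{document}
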